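\documentclass[aps,prd,twocolumn,floatfix]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=red,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\St}{\mathcal{T}}
\newcommand{\Kin}{\mathcal{K}}

\begin{document}

\title{Ultimate limits to the quantum estimation of the Schwarzschild space-time parameters of the Earth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the highest precision with which the Schwarzschild space-time parameters of the Earth can be measured by sending light to a static satellite. The light is emitted within a time $T$ and has mean energy $E$. Its state, its entanglement with ancillas and the final measurement are otherwise arbitrary. As $ET/\hbar\to\infty$, the smallest worst-case error on the gravitational redshift is $\pi\hbar/(ET)$ if the delay of the signal is unknown, and $0.792\,\hbar/(ET)$ if it is known. We also obtain the exact trade-off between redshift and delay, which allows the Schwarzschild radius and the distance to the satellite to be estimated together. The lower bounds follow from locality and a quantum energy inequality, and we construct schemes that attain them over a lossless link. We compare these limits with earlier Cram\'er-Rao bounds for Gaussian probes.
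\end{abstract}

\maketitle

\section{Introduction}

Quantum metrology asks how precisely a parameter can be measured with given resources, and which probes achieve that precision~\cite{GLM}. When the probe is light in a gravitational field, the question belongs to quantum field theory in curved space-time~\cite{Downes}. Bruschi, Datta, Ursin, Ralph and Fuentes~\cite{BDURF} posed it for wave-packets sent from the Earth to a satellite. They computed Cram\'er-Rao bounds on the Schwarzschild radius $r_S$ for coherent and squeezed probes, with errors that fall as the inverse square root of the number of photons. Their Fisher matrix for $r_S$ and the distance $L$ is singular. They left open both the joint estimation of these parameters and the possibility of reaching the Heisenberg limit.

Later work added loss and better frequency profiles~\cite{Kish}, the rotation of the Earth~\cite{Kerr}, non-radial beams~\cite{Kohlrus} and joint estimation with parameters of the probe~\cite{Ye}. The related problem of measuring range and velocity has been studied for quantum lidar~\cite{Zhuang,Huang,Doppler}. There, Heisenberg scaling for both parameters has been obtained with displaced squeezed light~\cite{RZS}. The largest quantum Fisher information that a Gaussian state can have for one mode parameter was found recently~\cite{RSF}. These results concern particular classes of states, and they do not determine the smallest error that an arbitrary signal can achieve.

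Such optimal errors are known for the estimation of phases, where they follow from Dirichlet eigenvalue problems and involve the number $\pi$ or zeros of the Airy function~\cite{Summy,Hayashi,piHL,multiphase}. Those arguments rely on generators that commute and have a restricted spectrum. The generator of the redshift is unbounded in both directions and does not commute with the energy. Covariant measurements for the corresponding group were studied in~\cite{Chiribella}, without the constraint that the signal be emitted in a finite time.

In this paper we solve the problem for a one-way link, in the limit of large energy at fixed emission time. We optimise over everything that the sender can do locally to the field and over all measurements of the receiver. The main step is to show that locality and a quantum energy inequality~\cite{Flanagan,FH} confine the two generators asymptotically to a wedge. The optimal errors are then given by a variational problem on this wedge, and we construct schemes that attain them over a fixed range of the parameters.

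In Sec.~\ref{tools} we describe the link and the allowed signals. In Sec.~\ref{metrology} we define the error and introduce the tools that bound it. In Sec.~\ref{estimation} we derive the limits and present the schemes. In Sec.~\ref{comparison} we compare with earlier work, evaluate the errors and treat joint estimation. We conclude in Sec.~\ref{conclusions}. We set $\hbar=c=1$.

\section{Localised light propagating on Earth's space-time\label{tools}}

We adopt the model of~\cite{BDURF,BRFJR}. The metric is that of Schwarzschild, with $f(r)=1-r_S/r$, and light propagates radially. Alice is at rest at a known radius $r_A$ and Bob is at rest at $r_B=r_A+L$. A ray that leaves Alice at her proper time $t$ reaches Bob at his proper time
\be
g(t)=e^{\theta}t+\tau .
\ee
Integrating along the ray gives the redshift $\theta$ and the delay $\tau$,
\begin{align}
\theta&=\frac12\ln\frac{f(r_B)}{f(r_A)}\simeq\frac{r_SL}{2r_Ar_B},\label{theta}\\
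\tau&=\sqrt{f(r_B)}\Big[L+r_S\ln\frac{r_B-r_S}{r_A-r_S}\Big]+\tau_c,\label{tau}
\end{align}
where $\tau_c$ is the offset between the two clocks.

Each of the two polarisations is modelled by the outgoing part of a massless scalar field. Its time derivative, smeared with a function $F$, is
\be
J(F)=\int_0^\infty d\omega\,\sqrt{\omega}\,\big[\hat F(\omega)a^\dagger_\omega+\hat F(-\omega)a_\omega\big],
\ee
where $\hat F(\omega)=(2\pi)^{-1/2}\int dt\,F(t)e^{i\omega t}$. We suppress the polarisation index. Propagation is the unitary operator
\be
U(g)=e^{i\tau H}e^{i\theta D},
\ee
where $H$ is the energy and $D$ generates dilations of $t$. It leaves the vacuum $|0\rangle$ invariant and maps $J(F)$ to $J(F\circ g^{-1})$. A one-photon amplitude transforms as
\be
\alpha(\omega)\mapsto e^{\theta/2}e^{i\omega\tau}\alpha(e^\theta\omega).\label{onephoton}
\ee
For $\tau=0$ this is the deformation of wave-packets employed in~\cite{BDURF}.

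Alice acts on the field only during the interval $I=(-T/2,T/2)$. Let $\mathcal A(I)$ be the von Neumann algebra generated by the operators $e^{iJ(F)}$ with $F$ real, smooth and supported in $I$. We call a signal \textit{admissible} if it has the form
\be
\psi_E=V\psi_0,\qquad \psi_0=|0\rangle\otimes|\chi\rangle,\qquad \langle\psi_E|H|\psi_E\rangle\le E.\label{admissible}
\ee
Here $|\chi\rangle$ is the state of an arbitrary apparatus, and $V$ is a unitary in the tensor product of $\mathcal A(I)$ with the operators of the apparatus. This is strict localisation in the sense of Knight and Licht~\cite{Knight}, with an ancilla included. Bob receives $U(g)\psi_E$, where $U(g)$ acts on the field alone, and he may measure field and apparatus jointly. The definition covers mixed states, entanglement shared in advance and classical messages that carry no timing information. A train of $N$ pulses counts as one signal.

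We need two known properties of the smeared energy flux $\St(w)$, normalised so that $\St(1)=H$ and $\St(t)=D$. Let $w$ be real, and equal to an affine function plus a smooth function of compact support.

(i) The operators $\St(w)$ are essentially self-adjoint and linear in $w$ on a common domain $\mathcal D$ that contains $|0\rangle$. Conjugation by $e^{is\St(w)}$ maps $J(F)$ to $J(F\circ\varphi_s^{-1})$, where $\varphi_s$ is the flow of $w\,\partial_t$~\cite{Segal,FH}.

(ii) If $w$ is positive and constant outside a bounded set, then on $\mathcal D$
\be
\St(w)\ge-\frac{n_f}{12\pi}\int dt\,\big(\partial_t\sqrt w\big)^2,\label{qei}
\ee
where $n_f=2$ is the number of scalar fields. This quantum energy inequality is proved in~\cite{Flanagan,FH}, in the latter for all non-negative Schwartz functions. To obtain our form, apply it to $w(t)\rho(t/n)^2$ with a smooth cut-off $\rho$ and let $n\to\infty$. The limit exists because the flux of a state in $\mathcal D$ is integrable.

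\section{Relativistic quantum metrology at fixed energy\label{metrology}}

The quantum Cram\'er-Rao bound cannot identify the best precision at given $E$ and $T$. Suppose that Alice sends, with probability $\epsilon$, a signal of energy $E/\epsilon$ and Fisher information of order $(ET/\epsilon)^2$, and tells Bob whether she did. The mean energy is $E$ and the Fisher information is of order $(ET)^2/\epsilon$, which is unbounded. Yet Bob almost never learns anything.

We therefore consider the error itself. The pair $(\theta,\tau)$ is known to lie in a fixed compact rectangle $B$ with non-empty interior. For a weight $\lambda\ge0$ we define
\begin{align}
\ell_\lambda&=T^2(\hat\theta-\theta)^2+\lambda e^{-2\theta}(\hat\tau-\tau)^2,\\
R_\lambda(E)&=\inf\,\sup_{(\theta,\tau)\in B}\langle\ell_\lambda\rangle .\label{risk}
\end{align}
The infimum runs over all admissible signals, measurements and estimators $(\hat\theta,\hat\tau)$, biased or not. The factor $e^{-2\theta}$ expresses the error on the delay in Alice's time. Projecting an estimate onto $B$ cannot increase its error, so we always do so. When $\tau$ is known and only $\theta$ ranges over an interval, we write $R_*(E)$ for the corresponding optimum of $\langle(\hat\theta-\theta)^2\rangle$. The symbols $\Delta\theta$ and $\Delta\tau$ denote worst-case root-mean-square errors.

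Our first tool applies to any continuous family of unit vectors $\psi_z$, with $z=(x,y)$. Let $k(z)^2$ be a prior density, with $k$ real, smooth and compactly supported. Define
\begin{align}
\Phi(p,q)&=\frac1{2\pi}\int dz\,k(z)e^{-i(px+qy)}\psi_z,\\
m(p,q)&=\|\Phi(p,q)\|^2 .\label{m}
\end{align}
By Plancherel's theorem $m$ is a probability density. A transform of this kind was used in~\cite{Lu} to bound mutual information. We use it to bound the mean-square error.

By Naimark's theorem, bounded estimates of $x$ and $y$ are the values of commuting bounded observables $X$ and $Y$ on a larger Hilbert space. The vector $\Phi'=e^{i(pX+qY)}\Phi$ has norm $\sqrt m$. Up to the same unitary factor, $\partial_q\Phi'$ is the Fourier transform of $ik(z)(Y-y)\psi_z$. Since $|\partial_q\|\Phi'\||\le\|\partial_q\Phi'\|$ almost everywhere, Plancherel's theorem gives
\be
\int dz\,k(z)^2\,\|(Y-y)\psi_z\|^2\ge\int dp\,dq\,(\partial_q\sqrt m)^2 .\label{fourier}
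\ee
The same inequality holds for $X-x$ and $\partial_p$, and also for families with a single parameter. The right-hand side depends only on the prior and on the overlaps $\langle\psi_{z'}|\psi_z\rangle$.

Our second tool describes these overlaps at the scale on which the parameters can be resolved. Let
\be
g_z(t)=e^{y/(ET)}\,t+x/E .
\ee
In Appendix~\ref{wedgeproof} we prove the following. \textit{Every sequence of admissible signals with $E\to\infty$ has a subsequence along which}
\be
\langle U(g_{z'})\psi_E|U(g_z)\psi_E\rangle\to\int d\mu\,e^{i(x-x')p+i(y-y')q}\label{gram}
\ee
\textit{uniformly on compact sets, where $\mu$ is a probability measure on the $(p,q)$ plane that satisfies}
\be
|q|\le\frac p2\quad\mu\text{-almost everywhere},\qquad\int p\,d\mu\le1 .\label{wedge}
\ee
The variables $p$ and $q$ play the roles of $H/E$ and $D/(ET)$. Classically, energy $\varepsilon$ emitted at time $t$ contributes $\varepsilon t$ to $D$, so that $|D|\le TH/2$. This fails as an operator inequality, and Eq.~\eqref{wedge} shows that it is restored asymptotically for localised signals.

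\section{Estimating Earth's space-time parameters\label{estimation}}

For a real function $\Psi(p,q)$ let
\be
\Kin_\lambda[\Psi]=\int dp\,dq\,\big[(\partial_q\Psi)^2+\lambda(\partial_p\Psi)^2\big],
\ee
and define
\be
C(\lambda)=\inf_\Psi\Big(\int dp\,dq\,p\,\Psi^2\Big)^2\Kin_\lambda[\Psi].\label{C}
\ee
The infimum is over smooth normalised $\Psi$ with compact support in the open wedge $|q|<p/2$. The functional is invariant under a common rescaling of $p$ and $q$.

Our main result is that, \textit{for every $T>0$, every $\lambda\ge0$ and every rectangle $B$,}
\be
\lim_{E\to\infty}E^2R_\lambda(E)=C(\lambda),\label{main}
\ee
\textit{while for a known delay}
\be
\lim_{E\to\infty}E^2T^2R_*(E)=4\kappa'^2 .\label{mainknown}
\ee
Two values of $C$ are computed in Appendix~\ref{variational},
\be
C(0)=\pi^2,\qquad C(4)=16\kappa^2 .\label{values}
\ee
The constants are
\be
\kappa^2=\tfrac4{27}|a_1|^3,\qquad\kappa'^2=\tfrac4{27}|a_1'|^3,
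\ee
where $a_1\simeq-2.3381$ and $a_1'\simeq-1.0188$ are the first zeros of the Airy function and of its derivative. The optimal error on the redshift is therefore asymptotically
\be
\Delta\theta=\frac{\pi}{ET}\quad\text{or}\quad\Delta\theta=\frac{2\kappa'}{ET}\simeq\frac{0.792}{ET},\label{optimal}
\ee
for unknown and known delay respectively. We first prove the lower bounds and then attain them.

\subsection{Bound for arbitrary schemes}

Take a sequence of schemes that realises the lower limit of $E^2R_\lambda(E)$, and pass to a subsequence for which \eqref{gram} holds. Fix an interior point $(\theta_0,\tau_0)$ of $B$, with associated map $g_0$, and the prior amplitude $k_W(z)=k(z/W)/W$. For fixed $W$ and large $E$, the maps $g_0\circ g_z$ with $z$ in the support of $k_W$ have parameters in $B$. Setting $Y=ET(\hat\theta-\theta_0)$ and $X=Ee^{-\theta_0}(\hat\tau-\tau_0)$, we find
\be
E^2\ell_\lambda=(Y-y)^2+\lambda e^{-2y/(ET)}(X-x)^2 .
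\ee
The worst case is at least the average over the prior. By \eqref{fourier} this average is at least $[1-o(1)]\,\Kin_\lambda[\sqrt{m_E}]$, where $m_E$ is the density \eqref{m} of the family $U(g_z)\psi_E$.

By \eqref{gram}, $m_E$ converges pointwise to the probability density
\be
m_W=|\hat k_W|^2*\mu ,
\ee
where $\hat k_W$ is the unitary Fourier transform of $k_W$. Scheff\'e's lemma then gives $\sqrt{m_E}\to\sqrt{m_W}$ in $L^2$. The form $\Kin_\lambda$ is lower semicontinuous, and so
\be
\liminf_{E\to\infty}E^2R_\lambda(E)\ge\Kin_\lambda[\sqrt{m_W}]\label{lowerW}
\ee
for every $W$. As $W$ grows, $m_W$ concentrates on the wedge. We show in Appendix~\ref{variational} that the lower limit of the right-hand side as $W\to\infty$ is at least $C(\lambda)$. This is the lower bound in \eqref{main}.

For a known delay we repeat the argument on the line $x=0$. Now $m_W$ is the $q$ marginal of $\mu$, smoothed over a width $1/W$. Equation~\eqref{wedge} gives $\int|q|\,m_W\le\frac12+O(1/W)$. Every normalised real function on the line satisfies
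\be
\Big(\int dq\,|q|\Psi^2\Big)^2\int dq\,\Psi'^2\ge\kappa'^2,\label{airyline}
\ee
as we recall in Appendix~\ref{variational}. Applying this to $\sqrt{m_W}$ and letting $W\to\infty$ gives the lower bound in \eqref{mainknown}.

Notice that both bounds persist if $B$ shrinks about its centre, provided that its sides remain much larger than $1/(ET)$ and $1/E$. Since only properties (i) and (ii) of the field are used, they also hold for any fixed number of transverse modes. Frequency-independent loss commutes with $U(g)$ and can be included in Bob's measurement, so it cannot invalidate them.

\subsection{Scheme employing two entangled photons\label{twophoton}}

In the coordinates $p_\pm=p/2\pm q$ the wedge is the quadrant $p_\pm>0$, and
\be
\partial_q=\partial_+-\partial_-,\qquad\partial_p=\tfrac12(\partial_++\partial_-).\label{coords}
\ee
Choose a normalised $\Psi$ with $\int p\,\Psi^2<1$ and $\Kin_\lambda[\Psi]$ as close to $C(\lambda)$ as desired. By density we may take it to be a finite sum $\sum c_{jk}u_j(p_+)u_k(p_-)$, with $u_j$ orthonormal, smooth and compactly supported in $(0,\infty)$.

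Fix $T_1<T$. Alice sends one photon in each polarisation, with joint amplitude
\be
E^{-1}\,\Psi\Big(\frac{\omega_+}E,\frac{\omega_-}E\Big)\,e^{i(\omega_+-\omega_-)T_1/2}.\label{biphoton}
\ee
The photons leave near the two ends of the interval, and their mean total energy is $E\int p\,\Psi^2$. This state is not strictly localised. However, Appendix~\ref{preparation} constructs an admissible signal that differs from it by $O(E^{-\infty})$ in norm and in mean energy, meaning by less than any inverse power of $E$. As $\ell_\lambda$ is bounded on $B$, we may compute the error with \eqref{biphoton}.

Bob measures the two arrival times with the canonical time measurement~\cite{Holevo}, whose amplitude for one photon is $(2\pi)^{-1/2}\int_0^\infty d\omega\,e^{-i\omega t}\alpha(\omega)$. By \eqref{onephoton} his outcomes are exactly
\be
t_\pm=\tau+e^\theta\Big(\pm\frac{T_1}2+\frac{s_\pm}E\Big),
\ee
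where the density of $(s_+,s_-)$ is the squared modulus of the Fourier transform of $\Psi$. He estimates
\be
\hat\tau=\frac{t_++t_-}2,\qquad\hat\theta=\ln\frac{t_+-t_-}{T_1},
\ee
and returns an arbitrary point of $B$ if $t_+\le t_-$. Before projection onto $B$, the errors are
\begin{align}
e^{-\theta}(\hat\tau-\tau)&=\frac{s_++s_-}{2E},\\
\hat\theta-\theta&=\ln\Big(1+\frac{s_+-s_-}{ET_1}\Big).
\end{align}
The event $|s_+-s_-|>\sqrt E$ has probability $O(E^{-\infty})$, and outside it the logarithm can be linearised. Plancherel's theorem and \eqref{coords} give
\be
\limsup_{E\to\infty}E^2\sup_B\langle\ell_\lambda\rangle\le\frac{T^2}{T_1^2}\,\Kin_\lambda[\Psi].
\ee
Letting $T_1\to T$ and optimising $\Psi$ completes the proof of \eqref{main}.

\subsection{Scheme employing a single chirped photon\label{chirp}}

Here the delay is known and Bob compensates it. Write $\Lambda=ET$ and $v=\ln(\omega/E)$, and describe a photon by $b(v)=\sqrt\omega\,\alpha(\omega)$. The redshift maps $b(v)$ to $b(v+\theta)$.

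Let $\Psi(q)$ be real, smooth, normalised and compactly supported, and let $p(q)=\sqrt{4q^2+\epsilon^2}$. The inequality \eqref{airyline} is sharp, so we can choose $\Psi$ and $\epsilon>0$ with $\int p\,\Psi^2<1$ and $\int\Psi'^2$ arbitrarily close to $4\kappa'^2$. With $S'(q)=\ln p(q)$, consider
\be
b(v)=\sqrt{\frac\Lambda{2\pi}}\int dq\,\Psi(q)\,e^{i\Lambda[qv-S(q)]}.\label{b}
\ee
The redshift multiplies $\Psi$ by $e^{i\Lambda q\theta}$. Bob inverts the unitary map \eqref{b} and measures $-i\Lambda^{-1}\partial_q$. His outcome has mean $\theta$ and variance $\Lambda^{-2}\int\Psi'^2$. We check in Appendix~\ref{preparation} that this photon too lies within $O(E^{-\infty})$ of an admissible signal. This completes the proof of \eqref{mainknown}.

\subsection{Scheme employing a laser pulse\label{laser}}

The previous schemes use photons whose energy is of order $E$. The error $\pi/(ET)$ can also be approached with many optical photons, and with an explicit bound at finite energy.

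Alice takes a coherent pulse $e^{iJ(F_0)}|0\rangle$, with $F_0$ supported in $(-T_0/2,T_0/2)$ and $T_0<T$. It has mean energy $E$ and energy variance $\sigma_E^2$. She measures its energy without absorbing it, through the von Neumann coupling $e^{isH}$ to the position $s$ of a pointer. The pointer starts in the cosine state familiar from phase estimation~\cite{Summy,piHL},
\be
h(s)=\sqrt{2/T_1}\,\cos(\pi s/T_1),\qquad|s|\le T_1/2,
\ee
with $T_1=T-T_0$. The coupling displaces the pulse in time by $s$. The resulting state is thus produced by the controlled unitary $e^{iJ(F_0(\cdot-s))}$, with $|s|\le T_1/2$, and is admissible.

Alice reads the momentum of the pointer and sends the number to Bob. If the energy of the pulse is $\varepsilon$, her reading is $\varepsilon+\nu$. The noise $\nu$ is independent of $\varepsilon$ and has $\langle\nu^2\rangle=\int h'^2=\pi^2/T_1^2$. Bob measures the total energy that he receives and finds $e^{-\theta}\varepsilon$, whatever the delay. The ratio of the two readings is
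\be
e^{\theta}(1+\nu/\varepsilon).
\ee
He takes this as $e^{\hat\theta}$, projected onto the allowed interval. If that interval has width $d$ in $\theta$, then $|\hat\theta-\theta|$ is at most $d$, and also at most $e^d|\nu|/\varepsilon$.

The energy of a coherent state is a sum of independent Poisson contributions. Hence $\langle e^{-u\varepsilon}\rangle\le\exp(-uE+u^2\sigma_E^2/2)$ for $u>0$, and the probability of $\varepsilon<(1-\delta)E$ is at most $\exp(-\delta^2E^2/2\sigma_E^2)$. For every $0<\delta<1$ we obtain
\be
\Delta\theta^2\le\frac{e^{2d}\,\pi^2}{(1-\delta)^2E^2(T-T_0)^2}+d^2e^{-\delta^2E^2/2\sigma_E^2}.\label{finite}
\ee
For a narrow-band pulse, $E^2/\sigma_E^2$ is close to the mean number of photons.

\section{Comparison between schemes, size of the errors and joint estimation\label{comparison}}

\subsection{Comparison with earlier schemes}

Consider $n$ photons in total at carrier frequency $\Omega$, so that $E=n\Omega$. The single-mode squeezed scheme of~\cite{BDURF} uses $N$ pulses of bandwidth $\sigma$ and squeezing $r$, with $n=N\sinh^2r$. In terms of $\theta$, its bound reads
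\be
\Delta\theta\ge\frac{\sqrt2\,\sigma}{\Omega\sqrt n}.
\ee
The attained error $\pi/(n\Omega T)$ is smaller by the factor $(\sqrt2/\pi)\,\sigma T\sqrt n$. The factor $\sigma T$ comes from using the whole emission time coherently, and the factor $\sqrt n$ is the quantum gain.

For Gaussian states, Ref.~\cite{RSF} shows that the quantum Fisher information is at most $(8\bar g^2+4\Delta g^2)n^2+O(n)$. Here $\bar g$ and $\Delta g^2$ are the mean and variance of the one-photon generator. For narrow-band light emitted during $I$ this generator is $\Omega t$, and the most favourable Cram\'er-Rao value is $1/(\sqrt2\,ET)\simeq0.707/(ET)$. Equation~\eqref{mainknown} shows that no state, Gaussian or not, reaches this value as a worst-case error, even when the delay is known.

The joint Heisenberg scaling of~\cite{RZS} is a Cram\'er-Rao statement in a narrow-band model, and it requires the phase of the local oscillator to be matched to about $1/n$. Equation~\eqref{main} gives the optimal constants at fixed energy and duration, and its scheme works throughout a fixed rectangle $B$.

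\subsection{Size of the errors}

Suppose that $L$ is known and the offset $\tau_c$ is not. Then $r_S$ is a function of $\theta$ alone. To leading order in $r_S/r_A$, and restoring $\hbar$, the optimal relative error is
\be
\frac{\Delta r_S}{r_S}=\frac{2\pi\hbar\,r_A(r_A+L)}{ET\,r_SL}.\label{rS}
\ee

We use the resources of~\cite{BDURF}: $10^{10}$ pulses with $r=1.5$ at $400$~THz, sent during $T=1$~s to $r_B=4.237\times10^7$~m. They correspond to $n\simeq4.5\times10^{10}$ and $ET/\hbar\simeq1.1\times10^{26}$, with $\theta\simeq5.9\times10^{-10}$. Taking $T_0=1\,\mu$s, $d=10^{-9}$ and $\delta=10^{-4}$ in \eqref{finite} gives
\be
\Delta\theta\le2.8\times10^{-26},\qquad\frac{\Delta r_S}{r_S}\le4.7\times10^{-17}.
\ee
For the same resources, Ref.~\cite{BDURF} obtains $2.4\times10^{-5}$, and it quotes $2\times10^{-9}$ for classical measurements. Coherent light used without the energy measurement has Fisher information at most about $n\Omega^2T^2$~\cite{RSF}, which corresponds to a relative error of $3\times10^{-12}$.

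These figures are limits of principle. They assume ideal clocks, static observers and a lossless link. In particular, losing a single photon spoils the scheme of Sec.~\ref{laser}. At fixed carrier frequency, loss is known to restore the scaling $1/\sqrt n$~\cite{Escher}. Our lower bounds remain valid in that case, but we do not claim that they are attained.

\subsection{Joint estimation of radius and distance}

The Fisher matrix of~\cite{BDURF} is singular because the probe there depends on $r_S$ and $L$ only through $\theta$. With synchronised clocks, the delay is a second independent quantity. Equation~\eqref{main} implies that every sequence of schemes obeys
\be
(ET\Delta\theta)^2+\lambda(Ee^{-\theta}\Delta\tau)^2\ge C(\lambda)-o(1),
\ee
where $e^{-\theta}$ is understood to be inside the worst case, and that each of these inequalities is sharp.

For $\lambda=4$ the optimal amplitude is a product of Airy functions of $p_+$ and $p_-$. The errors on $\theta$ and $\tau$ are then uncorrelated. With $e^\theta\simeq1$ they are
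\be
\Delta\theta=\frac{2\sqrt2\,\kappa}{ET}\simeq\frac{3.89}{ET},\qquad\Delta\tau=\frac{\sqrt2\,\kappa}{E}\simeq\frac{1.95}{E}.\label{joint}
\ee
Neither can be reduced without increasing the other. Compared with \eqref{optimal}, measuring the delay to this precision raises the error on the redshift by only $24\%$.

Linearising \eqref{theta} and \eqref{tau} in the weak field, we find
\be
\Delta r_S=\frac{2r_Ar_B}{L}\,\Delta\theta,\qquad\Delta L^2=\Delta\tau^2+\beta^2\Delta r_S^2,
\ee
with $\beta=\ln(r_B/r_A)-L/(2r_B)$. The neglected terms are of relative order $10^{-9}$ for the geometry above. One signal therefore determines both $r_S$ and $L$ with errors that scale as $1/E$.

\section{Conclusions\label{conclusions}}

We have found the smallest error with which light of given mean energy and duration can measure the gravitational redshift between the Earth and a static satellite, together with the optimal trade-off between redshift and delay. The optimisation covers all local preparations of the field and all measurements. It answers the questions on Heisenberg scaling and joint estimation raised in~\cite{BDURF}, and it shows that the relevant resource is the product $ET$.

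The lower bounds are asymptotic, and we have not obtained a rate of convergence. We have also not treated protocols in which Bob sends signals back to Alice, nor found the optimum for a lossy link at fixed energy.

\appendix

\section{Derivation of the wedge condition\label{wedgeproof}}

Fix $T'>T$. Choose a smooth, compactly supported $u$ with $|u|<T'/2$ and $u(t)=t$ on a neighbourhood of the closure of $I$. Set
\be
w_\pm=\frac{T'}2\pm u,\qquad K_\pm=\frac{T'}2H\pm D .
\ee
By \eqref{qei} there is a constant $c_0$, independent of the signal, such that $A_\pm=\St(w_\pm)+c_0\ge0$. On $\mathcal D$ we have $A_++A_-=T'H+2c_0$. Since $\mathcal D$ is a core for $H$, the bound $A_\pm\le T'H+2c_0$ extends to all states of finite mean energy. Therefore
\be
\langle\psi_E|A_\pm|\psi_E\rangle\le T'E+2c_0 .\label{Amean}
\ee

For $|s|$ below a fixed threshold, the flows of $w_\pm$ and of $T'/2\pm t$ agree on $I$. By property (i), $e^{isK_\pm}$ and $e^{is\St(w_\pm)}$ then act identically by conjugation on $\mathcal A(I)$, and hence on $V$. As $K_\pm$ annihilates the vacuum,
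\be
e^{isK_\pm}\psi_E=e^{is\St(w_\pm)}\,V\,e^{-is\St(w_\pm)}\psi_0 .
\ee
It follows that, for every admissible signal,
\be
\big\|\big(e^{isK_\pm}-e^{is\St(w_\pm)}\big)\psi_E\big\|\le|s|\,\big\|\St(u)|0\rangle\big\|.\label{replace}
\ee

We now establish compactness. Any $A\ge0$ satisfies $\|(e^{isA}-1)\psi\|^2\le2|s|\langle\psi|A|\psi\rangle$. For $z$ in a bounded set and large $E$, the operator $U(g_z)$ is $e^{iyK_+/(ET)}$ followed by a translation of size $O(|z|/E)$. Applying the inequality to $H$ and $A_+$, and using \eqref{Amean} and \eqref{replace}, gives
\be
\|(U(g_z)-1)\psi_E\|\le c_1|z|^{1/2},
\ee
with $c_1$ independent of $E$. The group law is
\be
g_{z'}^{-1}\circ g_z=g_{z''},\quad z''=\big(e^{-y'/(ET)}(x-x'),\,y-y'\big).
\ee
The functions $\phi_E(z)=\langle\psi_E|U(g_z)\psi_E\rangle$ are therefore equicontinuous on compact sets. By the Arzel\`a-Ascoli theorem, a subsequence converges locally uniformly to a continuous $\phi$ with $\phi(0)=1$.

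The overlap in \eqref{gram} equals $\phi_E(z'')$, which tends to $\phi(z-z')$. Thus $\phi$ is positive definite, and Bochner's theorem gives the measure $\mu$. We keep this subsequence and this measure fixed, and now allow $T'>T$ to be arbitrary.

We have $e^{isK_\pm/E}=U(g_z)$ with $z\to s\,(T'/2,\pm T)$ as $E\to\infty$. By \eqref{replace}, the characteristic function of $A_\pm/E$ in the state $\psi_E$ converges to that of $T'p/2\pm Tq$ under $\mu$. By L\'evy's continuity theorem the distributions converge weakly. Since $A_\pm\ge0$, we conclude that $T'p/2\pm Tq\ge0$ almost everywhere. Letting $T'\to T$ gives $|q|\le p/2$.

In the same way, the distribution of $H/E$ converges to that of $p$. Fatou's lemma gives $\int p\,d\mu\le1$, which completes the proof of \eqref{wedge}.

\section{The variational problem\label{variational}}

We first take the limit $W\to\infty$ in \eqref{lowerW}. The density $m_W$ describes a point drawn from $\mu$ and displaced by $\xi/W$, where $\xi$ is independent and has density $|\hat k|^2$. All moments of $\xi$ are finite. The Cauchy-Schwarz inequality gives $|\nabla\sqrt{m_W}|^2\le|\nabla\hat k_W|^2*\mu$, so $\sqrt{m_W}$ belongs to the Sobolev space $H^1$.

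Let $\delta=W^{-1/2}$ and $\eta=p/2-|q|$. Let $\zeta$ equal $1$ for $\eta\ge-\delta$, vanish for $\eta\le-2\delta$, and be linear in $\eta$ in between. Then $|\nabla\zeta|\le2/\delta$. By \eqref{wedge}, the event $\eta<-\delta$ requires $|\xi|>\delta W/2$, and so has probability $O(W^{-2})$. Define
\be
\Psi_W(p,q)=(\zeta\sqrt{m_W})(p-5\delta,q).
\ee
This function vanishes unless $\eta\ge\delta/2$, and it satisfies
\begin{gather}
\int\Psi_W^2=1-o(1),\qquad\int p\,\Psi_W^2\le1+o(1),\\
\Kin_\lambda[\Psi_W]^{1/2}\le\Kin_\lambda[\sqrt{m_W}]^{1/2}+O(W^{-1/2}).
\end{gather}
By truncation and mollification, all three integrals can be approximated with smooth functions of compact support in the open wedge. The definition \eqref{C} then gives $\liminf_W\Kin_\lambda[\sqrt{m_W}]\ge C(\lambda)$.

For $\lambda=0$, Wirtinger's inequality on $|q|<p/2$ and Jensen's inequality give
\be
\Kin_0[\Psi]\ge\pi^2\int\frac{\Psi^2}{p^2}\ge\pi^2\Big(\int p\,\Psi^2\Big)^{-2}.
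\ee
Equality is approached by functions with profile $\cos(\pi q/p)$ that are concentrated near one value of $p$. Hence $C(0)=\pi^2$.

The lowest eigenvalue of $-\partial_q^2+\gamma|q|$ on the line is $\gamma^{2/3}|a_1'|$. Optimising the corresponding inequality over $\gamma>0$ gives \eqref{airyline}, with equality for the ground state. On the half-line with a Dirichlet condition the eigenvalue is $\gamma^{2/3}|a_1|$. Applying this along each line of the quadrant, integrating, and optimising over $\gamma$ gives
\be
\int(\partial_\pm\Psi)^2\ge\kappa^2\Big(\int p_\pm\Psi^2\Big)^{-2}.
\ee
By \eqref{coords}, $\Kin_4=2\int[(\partial_+\Psi)^2+(\partial_-\Psi)^2]$. If $\int(p_++p_-)\Psi^2=1$, convexity gives $\Kin_4\ge16\kappa^2$.

Equality holds for $\Psi\propto\mathrm{Ai}(\gamma^{1/3}p_++a_1)\,\mathrm{Ai}(\gamma^{1/3}p_-+a_1)$, which is a limit of allowed functions. For this state $\int(\partial_q\Psi)^2=8\kappa^2$, $\int(\partial_p\Psi)^2=2\kappa^2$ and $\int\partial_q\Psi\,\partial_p\Psi=0$. This proves \eqref{values} and \eqref{joint}.

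\section{Local preparation of the probes\label{preparation}}

Consider a state $\mathcal P(a_j^\dagger)|0\rangle$, where $\mathcal P$ is a fixed polynomial in finitely many orthonormal modes $\alpha_j$ with frequencies of order $E$. The profile
\be
F^0_j(t)=\frac1{\sqrt{2\pi}}\int_0^\infty d\omega\,\omega^{-1/2}\alpha_j(\omega)e^{-i\omega t}
\ee
satisfies $J(F_j^0)=a_j^\dagger$. We assume that, outside a fixed compact subinterval of $I$, each profile and each of its derivatives is $O([E(1+|t|)]^{-N})$ for every $N$.

Let $F_j=\rho F_j^0$, where $\rho$ is smooth, supported in $I$ and equal to $1$ near that subinterval. Then $J(F_j)-a_j^\dagger$ is linear in creation and annihilation operators. Its amplitudes have norm $O(E^{-\infty})$, also after multiplication by $\sqrt\omega$.

Alice's apparatus consists of oscillators $c_j$ prepared in the state $\mathcal P(c_j^\dagger)|0\rangle$. She applies $V=e^G$, with
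\be
G=\frac\pi2\sum_j\big[J(F_j)\,c_j-J(F_j)^\dagger c_j^\dagger\big].
\ee
This is a sum of products of fields smeared in $I$ with quadratures of the apparatus. By the Trotter formula, $V$ is local in the sense of \eqref{admissible}.

Let $G_0$ be obtained by replacing $J(F_j)$ with $a_j^\dagger$. Then $e^{G_0}$ swaps the oscillators with the modes and produces the desired state. It conserves the total number of quanta, so that
\be
\|(e^G-e^{G_0})\psi_0\|\le\int_0^1ds\,\|(G-G_0)e^{sG_0}\psi_0\|=O(E^{-\infty}).
\ee
Since $a_\omega\psi_0=0$, the emitted energy, summed over polarisations, is
\be
\int d\omega\,\omega\,\Big\|\int_0^1ds\,e^{-sG}[a_\omega,G]e^{sG}\psi_0\Big\|^2,
\ee
where
\be
[a_\omega,G]=\frac\pi2\sqrt\omega\sum_j\big[\hat F_j(\omega)c_j-\hat F_j(-\omega)^*c_j^\dagger\big].
\ee
Under $G$, the operators $c_j$, $J(F_j)$ and their adjoints obey a finite closed system of linear equations. Its coefficients are commutators that differ by $O(E^{-\infty})$ from those for $G_0$. The energy therefore also differs from its ideal value by $O(E^{-\infty})$.

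It remains to check the assumption on the profiles. For the modes of Sec.~\ref{twophoton}, each $F_j^0$ is a fixed Schwartz function of $E(t\mp T_1/2)$, and the assumption holds.

For the photon of Sec.~\ref{chirp}, let $\zeta(v)$ be smooth, compactly supported, and equal to $1$ near the values of $S'$ on the support of $\Psi$. Integration by parts in \eqref{b} shows that $(1-\zeta)b$ has norm $O(E^{-\infty})$. We may thus replace $b$ by $\zeta b$, normalised. The characteristic function of $|b(v)|^2$ tends to $\int dq\,\Psi^2e^{isS'(q)}$. Hence the mean energy of $\zeta b$ is $E[\int p\,\Psi^2+o(1)]$, which is below $E$ by a fixed fraction.

The profile is proportional to
\be
\sqrt\Lambda\int dv\,dq\,\zeta(v)\Psi(q)\,e^{i\Lambda[qv-S(q)-e^vt/T]} .
\ee
The phase is stationary only if $e^v=p(q)$ and $t=Tq/p(q)$. Because $p(q)>2|q|$, these times form a compact subset of $I$. Outside a slightly larger subinterval, the gradient of the bracket is at least a constant times $1+|t|$, and its higher derivatives are $O(1+|t|)$. Repeated integration by parts gives the required decay.

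\begin{thebibliography}{99}

\bibitem{GLM} V.~Giovannetti, S.~Lloyd, and L.~Maccone, Nat. Photonics \textbf{5}, 222 (2011).

\bibitem{Downes} T.~G. Downes, J.~R. van Meter, E.~Knill, G.~J. Milburn, and C.~M. Caves, Phys. Rev. D \textbf{96}, 105004 (2017), arXiv:1611.05449.

\bibitem{BDURF} D.~E. Bruschi, A.~Datta, R.~Ursin, T.~C. Ralph, and I.~Fuentes, Phys. Rev. D \textbf{90}, 124001 (2014), arXiv:1409.0234.

\bibitem{Kish} S.~P. Kish and T.~C. Ralph, Phys. Rev. D \textbf{93}, 105013 (2016), arXiv:1603.01927.

\bibitem{Kerr} J.~Kohlrus, D.~E. Bruschi, J.~Louko, and I.~Fuentes, EPJ Quantum Technol. \textbf{4}, 7 (2017), arXiv:1511.04256.

\bibitem{Kohlrus} J.~Kohlrus, D.~E. Bruschi, and I.~Fuentes, Phys. Rev. A \textbf{99}, 032350 (2019), arXiv:1811.07322.

\bibitem{Ye} W.~Ye \textit{et al.}, arXiv:2608.00550 (2026).

\bibitem{Zhuang} Q.~Zhuang, Z.~Zhang, and J.~H. Shapiro, Phys. Rev. A \textbf{96}, 040304(R) (2017), arXiv:1705.06793.

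\bibitem{Huang} Z.~Huang, C.~Lupo, and P.~Kok, PRX Quantum \textbf{2}, 030303 (2021), arXiv:2011.07081.

\bibitem{Doppler} M.~Reichert, R.~Di~Candia, M.~Z. Win, and M.~Sanz, npj Quantum Inf. \textbf{8}, 147 (2022), arXiv:2203.16424.

\bibitem{RZS} M.~Reichert, Q.~Zhuang, and M.~Sanz, Phys. Rev. Lett. \textbf{133}, 130801 (2024), arXiv:2311.14546.

\bibitem{RSF} M.~Reichert, M.~Sanz, and N.~Fabre, arXiv:2603.24778 (2026).

\bibitem{Summy} G.~S. Summy and D.~T. Pegg, Opt. Commun. \textbf{77}, 75 (1990); A.~Bandilla, H.~Paul, and H.-H. Ritze, Quantum Opt. \textbf{3}, 267 (1991).

\bibitem{Hayashi} M.~Hayashi, Commun. Math. Phys. \textbf{347}, 3 (2016), arXiv:1209.3463.

\bibitem{piHL} W.~G\'orecki, R.~Demkowicz-Dobrza\'nski, H.~M. Wiseman, and D.~W. Berry, Phys. Rev. Lett. \textbf{124}, 030501 (2020).

\bibitem{multiphase} W.~G\'orecki and R.~Demkowicz-Dobrza\'nski, Phys. Rev. Lett. \textbf{128}, 040504 (2022).

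\bibitem{Chiribella} G.~Chiribella, G.~M. D'Ariano, and M.~F. Sacchi, J. Phys. A \textbf{39}, 2127 (2006), arXiv:quant-ph/0511203.

\bibitem{Flanagan} \'E.~\'E. Flanagan, Phys. Rev. D \textbf{56}, 4922 (1997).

\bibitem{FH} C.~J. Fewster and S.~Hollands, Rev. Math. Phys. \textbf{17}, 577 (2005).

\bibitem{BRFJR} D.~E. Bruschi, T.~C. Ralph, I.~Fuentes, T.~Jennewein, and M.~Razavi, Phys. Rev. D \textbf{90}, 045041 (2014).

\bibitem{Knight} J.~M. Knight, J. Math. Phys. \textbf{2}, 459 (1961); A.~L. Licht, J. Math. Phys. \textbf{4}, 1443 (1963).

\bibitem{Segal} G.~Segal, Commun. Math. Phys. \textbf{80}, 301 (1981); R.~Goodman and N.~R. Wallach, J. Funct. Anal. \textbf{63}, 299 (1985).

\bibitem{Lu} X.~Lu, W.~G\'orecki, C.~Macchiavello, and L.~Maccone, arXiv:2403.17345 (2024).

\bibitem{Holevo} A.~S. Holevo, \textit{Probabilistic and Statistical Aspects of Quantum Theory} (North-Holland, Amsterdam, 1982).

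\bibitem{Escher} B.~M. Escher, R.~L. de Matos Filho, and L.~Davidovich, Nat. Phys. \textbf{7}, 406 (2011); R.~Demkowicz-Dobrza\'nski, J.~Ko{\l}ody\'nski, and M.~Gu\c{t}\u{a}, Nat. Commun. \textbf{3}, 1063 (2012).

\end{thebibliography}

\end{document}
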